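\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Pfin}{\mathcal{P}_\omega}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of Expressiveness for Graded Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Graded monads describe process equivalences between trace equivalence
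  and bisimilarity in a uniform way, and come with a notion of modal
  logic. Dorsch, Milius and Schr\"oder showed that over a depth-$1$ graded
  monad, such a logic is expressive if it satisfies two separation
  conditions. Their proof rests on a structure theorem, by which the
  traces of length $n+1$ are freely generated by those of length~$n$. We
  give a short proof that needs no such theorem. It uses one quotient
  construction and one identity, and its only external ingredient is the
  homomorphism theorem of universal algebra. The depth-$1$ assumption
  plays no role in it, so the criterion holds for all graded monads on
  sets.
\end{abstract}

\section{Introduction}

A modal logic is \emph{expressive} for a process equivalence if any two
inequivalent states are told apart by a formula. The model result is the
Hennessy-Milner theorem for bisimilarity~\cite{HM85}. It has analogues
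along the linear time -- branching time spectrum~\cite{vG01}, and extends
to other types of systems by means of
coalgebra~\cite{Pattinson04,Schroder08}.

Graded semantics~\cite{MPS15} allows both the equivalence and the system
type to vary. A graded monad supplies a set $M_n1$ of possible $n$-step
behaviours for each~$n$, and states are compared by their images in these
sets. The main theorem of Dorsch, Milius and
Schr\"oder~\cite[Theorem~6.2]{DMS19} says that a graded logic over a
depth-$1$ graded monad is expressive if it is \emph{depth-$0$ separating}
and \emph{depth-$1$ separating}.

The second condition speaks about free, or \emph{canonical}, algebras. The
original proof applies it to the sets $M_n1$, and therefore has three
stages. First, a presentation of the monad by operations and equations of
depth at most~$1$ is shown to make $M_{n+1}1$ a certain
coequalizer~\cite[Proposition~7.3]{MPS15}. Second, canonical algebras are
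characterized by such coequalizers, so that $M_{n+1}1$ is free over
$M_n1$~\cite[Lemma~5.3, Corollary~5.4]{DMS19}. Third, a brief induction
shows that formulae separate the elements of each $M_n1$. The substantial
stage is the first, which has to control all equations derivable between
terms of depth $n+1$.

Our observation is that one need not know whether $M_{n+1}1$ is free. We
take a sequence of algebras~$A_n$ that are free by construction, and run
the induction there. Freeness then provides maps $A_n\to M_n1$, and this is
the direction that expressiveness calls for. As a result,
\begin{itemize}
\item the first stage disappears, and with it all reasoning about terms
  and derivations;
\item the second stage shrinks to the fact that canonical algebras exist,
  which we prove in a few lines;
\item the theorem holds without the depth-$1$ assumption.
\end{itemize}
The whole proof is contained in Appendices~\ref{app:lemma}
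and~\ref{app:theorem}, and Remark~\ref{rem:agree} checks that it covers the
original statement. In Example~\ref{ex:parikh}, the proof applies although
$M_21$ is \emph{not} free over $M_11$, so the structure theorem is not
being used implicitly.

\paragraph{Related Work}
The separation conditions and the induction on depth are those
of~\cite{DMS19}; for branching time, the induction goes back to
Pattinson~\cite{Pattinson04}. Later work on preorders~\cite{FMS21} and
distances~\cite{FSW+24,FSW+25} also builds its logics on canonical algebras
of $n$-step behaviours. The coequalizer property is sometimes taken as the
definition of depth~$1$ (e.g.~\cite{FSW+24}), which turns the first stage
into a hypothesis; we need neither form of it. Our tools are known. The
free algebras~$A_n$ occur, as iterated coequalizers, in the proof
of~\cite[Theorem~3.7]{DMS19}, and the same free construction underlies
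pre-determinization~\cite{FBK+22,FSW24}. We obtain them by intersecting
kernels, in the manner of Birkhoff~\cite{Birkhoff35}. Evaluating graded
formulae directly on states follows Forster et al.~\cite{FSW+24}. What we
add is the use of these tools to bypass the structure theorem, for which we
know no earlier source. Expressiveness criteria in other frameworks are
based on Galois connections~\cite{BGKM23}, corecursive
algebras~\cite{RJL21}, and coalgebras graded by a time
monoid~\cite{DFR26}.

\section{Preliminaries: Graded Monads and Graded Algebras}

We collect the definitions that we need from~\cite{MPS15,DMS19}. All
functors are endofunctors on sets. Composition is written $f\cdot g$,
tupling $\langle f_1,\dots,f_k\rangle$, and $!\colon X\to 1$ is the map to
a singleton. A \emph{coalgebra} for a functor~$G$ is a map
$\gamma\colon X\to GX$; the elements of~$X$ are its \emph{states}.

\begin{definition}[Graded monads]
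  A \emph{graded monad} $M$ is given by functors $M_n$ and natural
  transformations $\eta\colon\mathrm{Id}\to M_0$ and
  $\mu^{nk}\colon M_nM_k\to M_{n+k}$, for $n,k<\omega$, such that
  \[
    \mu^{0n}\cdot\eta M_n=\id=\mu^{n0}\cdot M_n\eta,
    \qquad
    \mu^{n+k,m}\cdot\mu^{nk}M_m=\mu^{n,k+m}\cdot M_n\mu^{km}.
  \]
\end{definition}

\begin{definition}[Graded semantics]
  A \emph{graded semantics} for~$G$ is a graded monad~$M$ with a natural
  transformation $\alpha\colon G\to M_1$. For a coalgebra
  $\gamma\colon X\to GX$, put $\bar\gamma=\alpha_X\cdot\gamma$. The
  \emph{trace maps} $t^\gamma_n\colon X\to M_n1$ are
  \begin{equation}\label{eq:trace}
    t^\gamma_0=\eta_1\cdot{!},\qquad
    t^\gamma_{n+1}=\mu^{1n}_1\cdot M_1t^\gamma_n\cdot\bar\gamma .
  \end{equation}
  States $x$ of~$\gamma$ and $y$ of~$\delta$ are \emph{graded equivalent}
  if $t^\gamma_n(x)=t^\delta_n(y)$ for all~$n$.
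\end{definition}

\noindent By naturality of $\eta$ and $\mu^{1n}$, the map $t^\gamma_n$ is
the one written $M_n!\cdot\gamma^{(n)}$ in~\cite{DMS19}. We fix $G$, $M$
and~$\alpha$ from now on, with no further assumptions.

An \emph{$M_0$-algebra} is an Eilenberg-Moore algebra
$s_A\colon M_0A\to A$ for the monad $(M_0,\eta,\mu^{00})$, and
\emph{homomorphism} always refers to these algebras. Each $M_nX$ is an
$M_0$-algebra under~$\mu^{0n}_X$, and each map $M_nf$ is a homomorphism. We
use the \emph{homomorphism theorem} (see e.g.~\cite{Manes76}) in the
following form. Given homomorphisms with a common domain~$C$, the quotient
of~$C$ by the intersection of their kernels is an $M_0$-algebra, the
quotient map is a homomorphism, and each of the given maps factors through
it by a unique homomorphism.

\begin{definition}[Canonical algebras]
  An \emph{$M_1$-algebra} consists of $M_0$-algebras $A,A'$ and a
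  homomorphism $a\colon M_1A\to A'$ such that
  \begin{equation}\label{eq:law}
    a\cdot\mu^{10}_A=a\cdot M_1s_A .
  \end{equation}
  It is \emph{canonical} if it is free over~$A$. That is, for every
  $M_1$-algebra $b\colon M_1B\to B'$ and every homomorphism
  $f\colon A\to B$, there is a unique homomorphism $b[f]\colon A'\to B'$
  with
  \begin{equation}\label{eq:free}
    b[f]\cdot a=b\cdot M_1f .
  \end{equation}
\end{definition}

\noindent For instance, $\mu^{1n}_1\colon M_1M_n1\to M_{n+1}1$ is an
$M_1$-algebra, by associativity at the grades $(0,1,n)$ and $(1,0,n)$. It
need not be canonical. All we need to know about canonical algebras is
that they exist:

\begin{lemma}\label{lem:exist}
  For every $M_0$-algebra $A$, there is a canonical $M_1$-algebra
  $a\colon M_1A\to A'$.
\end{lemma}

\section{Graded Logics}

\paragraph{Syntax}
A \emph{graded logic}~\cite{DMS19} has a set $\Theta$ of \emph{truth
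constants}, a set $\Ops$ of \emph{propositional operators}, and a set
$\Lambda$ of \emph{modalities}. Operators and modalities have finite
arities, possibly~$0$. The set $F_0$ of \emph{formulae of depth~$0$} is the
closure of~$\Theta$ under the operators in~$\Ops$. The set $F_{n+1}$ is the
closure under these operators of the expressions $L(\phi_1,\dots,\phi_k)$,
where $L\in\Lambda$ is $k$-ary and $\phi_1,\dots,\phi_k\in F_n$.

\paragraph{Semantics}
The truth values form an $M_0$-algebra~$\Omega$. A truth constant~$c$ is
interpreted by an element $\hat c\colon1\to\Omega$, which extends to the
homomorphism $\Sem{c}=s_\Omega\cdot M_0\hat c\colon M_01\to\Omega$. A
$k$-ary operator~$p$ is interpreted by a homomorphism
$\Sem{p}\colon\Omega^k\to\Omega$, and a $k$-ary modality~$L$ by an
$M_1$-algebra $\Sem{L}\colon M_1(\Omega^k)\to\Omega$. In a coalgebra
$\gamma\colon X\to GX$, a formula~$\phi$ denotes the map
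$\Sem{\phi}_\gamma\colon X\to\Omega$ given by
\begin{align}
  \Sem{c}_\gamma&=\Sem{c}\cdot t^\gamma_0\quad(=\hat c\cdot{!}),\notag\\
  \Sem{p(\phi_1,\dots,\phi_k)}_\gamma&=\Sem{p}\cdot
    \langle\Sem{\phi_1}_\gamma,\dots,\Sem{\phi_k}_\gamma\rangle,\notag\\
  \Sem{L(\phi_1,\dots,\phi_k)}_\gamma&=\Sem{L}\cdot
    M_1\langle\Sem{\phi_1}_\gamma,\dots,\Sem{\phi_k}_\gamma\rangle
    \cdot\bar\gamma .\label{eq:modal}
\end{align}
The logic is \emph{expressive} if states that agree on all formulae are
graded equivalent, and \emph{invariant} if the converse holds.

\begin{remark}[Agreement with the original semantics]\label{rem:agree}
  In~\cite{DMS19}, where $M$ is depth-$1$, a formula $\phi\in F_n$ denotes
  a homomorphism $\Sem{\phi}\colon M_n1\to\Omega$ and is evaluated on
  states as $\Sem{\phi}\cdot t^\gamma_n$. There, a constant~$c$
  denotes~$\Sem{c}$, operators act pointwise, and modalities are defined by
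  the equation
  \begin{equation}\label{eq:old}
    \Sem{L(\phi_1,\dots,\phi_k)}\cdot\mu^{1n}_1
    =\Sem{L}\cdot M_1\langle\Sem{\phi_1},\dots,\Sem{\phi_k}\rangle .
  \end{equation}
  Precomposing with $M_1t^\gamma_n\cdot\bar\gamma$ shows that the maps
  $\Sem{\phi}\cdot t^\gamma_n$ satisfy~\eqref{eq:modal}. They satisfy the
  other two clauses by definition, so
  $\Sem{\phi}\cdot t^\gamma_n=\Sem{\phi}_\gamma$. In the setting
  of~\cite{DMS19}, the two notions of expressiveness are therefore the
  same.
\end{remark}

\section{Expressiveness}

A set of maps with a common domain is \emph{jointly injective} if any two
distinct elements are distinguished by one of the maps. A set $\FA$ of maps
$A\to\Omega$ is \emph{$\Ops$-closed} if it contains
$\Sem{p}\cdot\langle f_1,\dots,f_k\rangle$ for all $k$-ary $p\in\Ops$ and
$f_1,\dots,f_k\in\FA$. We take the separation conditions unchanged
from~\cite[Definition~6.1]{DMS19}, spelling them out for all arities.

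\begin{definition}[Separation]
  A graded logic is
  \begin{enumerate}
  \item \emph{depth-$0$ separating} if $\{\Sem{c}\mid c\in\Theta\}$ is
    jointly injective on $M_01$;
  \item \emph{depth-$1$ separating} if for every canonical $M_1$-algebra
    $a\colon M_1A\to A'$ and every jointly injective $\Ops$-closed set
    $\FA$ of homomorphisms $A\to\Omega$, the set
    \[
      \Lambda(\FA)=\bigl\{\Sem{L}[\langle f_1,\dots,f_k\rangle]\bigm|
      L\in\Lambda\text{ $k$-ary},\ f_1,\dots,f_k\in\FA\bigr\}
    \]
    is jointly injective on~$A'$.
  \end{enumerate}
\end{definition}

\begin{theorem}[Expressiveness]\label{thm:main}
  Over any graded monad, a graded logic that is depth-$0$ and depth-$1$
  separating is expressive. More precisely, for every~$n$, if states $x$
  of~$\gamma$ and $y$ of~$\delta$ agree on all formulae in~$F_n$, then
  $t^\gamma_n(x)=t^\delta_n(y)$.
\end{theorem}

\noindent For depth-$1$ graded monads, this is~\cite[Theorem~6.2]{DMS19}.
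The proof iterates Lemma~\ref{lem:exist}, starting from $A_0=M_01$, and
factors the trace map as
\[
  X\xrightarrow{\;e^\gamma_n\;}A_n\xrightarrow{\;h_n\;}M_n1 .
\]
By separation, the values of the formulae at~$x$ determine
$e^\gamma_n(x)$, and hence the trace of~$x$. The first two stages of the
original proof amount to showing that $h_n$ is bijective. We use only that
it exists.

\begin{remark}\label{rem:injective}
  The original proof gives slightly more than expressiveness: for
  depth-$1$~$M$, the maps $\Sem{\phi}$ of Remark~\ref{rem:agree} separate
  all elements of $M_n1$, including those that are not the trace of a
  state. Our argument yields this too, given the easy fact that $h_n$ is
  then surjective (Appendix~\ref{app:injective}).
\end{remark}

\begin{example}[Traces up to permutation]\label{ex:parikh}
  Let $\Act$ be a finite set of actions containing $\sigma\neq\tau$, and
  let $G=\Pfin(\Act\times-)$, where $\Pfin$ is finite powerset. Write $N_n$
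  for the set of multisets of size~$n$ over $\Act$. Put
  $M_nX=\Pfin(N_n\times X)$, with unit $x\mapsto\{(0,x)\}$ and
  \[
    \mu^{nk}(S)=\{(u+v,x)\mid(u,T)\in S,\ (v,x)\in T\}.
  \]
  Then $M_0=\Pfin$ and $M_1=G$. With $\alpha=\id$, the semantics records
  the traces of a labelled transition system up to the order of their
  letters. Take the join semilattice $\Omega=\{\bot,\top\}$, the truth
  constant~$\top$, and modalities $\Diamond_\rho$ for $\rho\in\Act$, where
  $\Sem{\Diamond_\rho}(S)=\top$ iff $(\rho,\top)\in S$.

  This logic satisfies both separation conditions, so
  Theorem~\ref{thm:main} applies. However, the $M_1$-algebra $\mu^{11}_1$
  is not canonical (Appendix~\ref{app:example}). Nor is the logic
  invariant: the processes $\sigma.\tau.0+\tau.0$ and
  $\tau.\sigma.0+\sigma.0$ have the same traces up to permutation, and only
  the first satisfies $\Diamond_\sigma\Diamond_\tau\top$.
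\end{example}

\section{Conclusion and Future Work}

The expressiveness criterion for graded logics follows from the existence
of free $M_1$-algebras, with no information on how the graded monad is
presented. The depth-$1$ assumption and the structure theorem keep their
role in the converse property, invariance. That property is not part of
the criterion and we have not reproved it; by Example~\ref{ex:parikh}, it
fails for general graded monads. We have worked over sets only. It would be
natural to examine whether the same factorization shortens the proofs of
the ordered and quantitative criteria~\cite{FMS21,FSW+24,FSW+25}.

\begin{thebibliography}{99}

\bibitem{BGKM23}
H.~Beohar, S.~Gurke, B.~K\"onig, and K.~Messing.
Hennessy-Milner theorems via Galois connections.
In \emph{CSL 2023}. arXiv:2207.05407.

\bibitem{Birkhoff35}
G.~Birkhoff.
On the structure of abstract algebras.
\emph{Proc.\ Cambridge Philos.\ Soc.}, 31:433--454, 1935.

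\bibitem{DFR26}
E.~Di~Lavore, J.~Forster, and M.~Rom\'an.
Graded monad coalgebras for continuous-time transition systems.
arXiv:2605.06268, 2026.

\bibitem{DMS19}
U.~Dorsch, S.~Milius, and L.~Schr\"oder.
Graded monads and graded logics for the linear time -- branching time
spectrum.
In \emph{CONCUR 2019}, LIPIcs 140, article~36. Full version:
arXiv:1812.01317.

\bibitem{FBK+22}
C.~Ford, H.~Beohar, B.~K\"onig, S.~Milius, and L.~Schr\"oder.
Graded monads and behavioural equivalence games.
In \emph{LICS 2022}. arXiv:2203.15467.

\bibitem{FMS21}
C.~Ford, S.~Milius, and L.~Schr\"oder.
Behavioural preorders via graded monads.
In \emph{LICS 2021}. arXiv:2011.14339.

\bibitem{FSW24}
J.~Forster, L.~Schr\"oder, and P.~Wild.
Conformance games for graded semantics.
arXiv:2411.03069, 2024.

\bibitem{FSW+25}
J.~Forster, L.~Schr\"oder, P.~Wild, H.~Beohar, S.~Gurke, B.~K\"onig, and
K.~Messing.
Quantitative graded semantics and spectra of behavioural metrics.
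In \emph{CSL 2025}, LIPIcs 326, article~33. arXiv:2306.01487.

\bibitem{FSW+24}
J.~Forster, L.~Schr\"oder, P.~Wild, H.~Beohar, S.~Gurke, and K.~Messing.
Graded semantics and graded logics for Eilenberg-Moore coalgebras.
In \emph{CMCS 2024}. arXiv:2307.14826.

\bibitem{vG01}
R.~van Glabbeek.
The linear time -- branching time spectrum~I.
In \emph{Handbook of Process Algebra}, pages 3--99. Elsevier, 2001.

\bibitem{HM85}
M.~Hennessy and R.~Milner.
Algebraic laws for nondeterminism and concurrency.
\emph{J.~ACM}, 32:137--161, 1985.

\bibitem{Manes76}
E.~Manes.
\emph{Algebraic Theories}. Springer, 1976.

\bibitem{MPS15}
S.~Milius, D.~Pattinson, and L.~Schr\"oder.
Generic trace semantics and graded monads.
In \emph{CALCO 2015}, LIPIcs 35, pages 253--269.

\bibitem{Pattinson04}
D.~Pattinson.
Expressive logics for coalgebras via terminal sequence induction.
\emph{Notre Dame J.\ Formal Logic}, 45:19--33, 2004.

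\bibitem{RJL21}
J.~Rot, B.~Jacobs, and P.~Levy.
Steps and traces.
\emph{J.\ Logic Comput.}, 31, 2021. arXiv:2004.05400.

\bibitem{Schroder08}
L.~Schr\"oder.
Expressivity of coalgebraic modal logic: the limits and beyond.
\emph{Theoret.\ Comput.\ Sci.}, 390:230--247, 2008.

\end{thebibliography}

\appendix
\section{Proofs and Details}

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:lemma}

Consider all homomorphisms $b\cdot M_1f$, where $b\colon M_1B\to B'$ is an
$M_1$-algebra and $f\colon A\to B$ is a homomorphism. Their kernels are
relations on $M_1A$, and so form a set. Let $a\colon M_1A\to A'$ be the
quotient by the intersection of these kernels. By the homomorphism theorem,
each $b\cdot M_1f$ factors through~$a$ by a unique homomorphism, which
is~\eqref{eq:free}. Moreover,
\[
  b\cdot M_1f\cdot\mu^{10}_A
  =b\cdot\mu^{10}_B\cdot M_1M_0f
  =b\cdot M_1(s_B\cdot M_0f)
  =b\cdot M_1f\cdot M_1s_A ,
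\]
using in turn naturality, the law~\eqref{eq:law} for~$b$, and that $f$ is a
homomorphism. Since this holds for all $b$ and~$f$, the quotient map~$a$
satisfies~\eqref{eq:law}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:theorem}

Put $A_0=M_01$, and let $a_n\colon M_1A_n\to A_{n+1}$ be the canonical
algebra that Lemma~\ref{lem:exist} provides for~$A_n$. For each coalgebra
$\gamma\colon X\to GX$, define $e^\gamma_n\colon X\to A_n$ by
$e^\gamma_0=t^\gamma_0$ and
$e^\gamma_{n+1}=a_n\cdot M_1e^\gamma_n\cdot\bar\gamma$.
By~\eqref{eq:free}, every $M_1$-algebra $b\colon M_1B\to B'$ and every
homomorphism $f\colon A_n\to B$ satisfy
\begin{equation}\label{eq:key}
  b[f]\cdot e^\gamma_{n+1}=b\cdot M_1(f\cdot e^\gamma_n)\cdot\bar\gamma .
\end{equation}
We apply this identity once to traces and once to formulae.

\emph{Traces.} Define homomorphisms $h_n\colon A_n\to M_n1$ by $h_0=\id$
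and $h_{n+1}=\mu^{1n}_1[h_n]$. By~\eqref{eq:key}, the maps
$h_n\cdot e^\gamma_n$ obey the recursion~\eqref{eq:trace}. Hence
$h_n\cdot e^\gamma_n=t^\gamma_n$.

\emph{Formulae.} Let $\FA_n$ consist of the homomorphisms
$f\colon A_n\to\Omega$ for which there is $\phi\in F_n$ such that
$f\cdot e^\gamma_n=\Sem{\phi}_\gamma$ for all~$\gamma$. This set is
$\Ops$-closed because $F_n$ is closed under the operators. The set $\FA_0$
contains every~$\Sem{c}$. Taking $b=\Sem{L}$ in~\eqref{eq:key} and
comparing with~\eqref{eq:modal} gives $\Lambda(\FA_n)\subseteq\FA_{n+1}$.
So by induction, the two separation conditions make every $\FA_n$ jointly
injective.

Now let $x$ and $y$ agree on~$F_n$. Then $e^\gamma_n(x)$ and
$e^\delta_n(y)$ agree on~$\FA_n$, so they are equal. Applying~$h_n$ gives
$t^\gamma_n(x)=t^\delta_n(y)$. \qed

\subsection{Details for Remark~\ref{rem:injective}}\label{app:injective}

Let $M$ be depth-$1$. Thus, $M_nX$ consists of the terms of uniform
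depth~$n$ over~$X$ modulo equations, $\mu$~is substitution, and all
operations have depth at most~$1$. Cutting a term of depth $n+1$ just below
its outermost depth-$1$ operations writes it as a depth-$1$ term over
depth-$n$ terms. Hence $\mu^{1n}_1$ is surjective. Since set functors
preserve surjections and $h_{n+1}\cdot a_n=\mu^{1n}_1\cdot M_1h_n$, all
$h_n$ are surjective by induction.

The set $\FB_n=\{\Sem{\phi}\cdot h_n\mid\phi\in F_n\}$ is $\Ops$-closed,
and $\FB_0$ contains every~$\Sem{c}$. By the preceding equation
and~\eqref{eq:old},
\[
  \Sem{L(\phi_1,\dots,\phi_k)}\cdot h_{n+1}\cdot a_n
  =\Sem{L}\cdot M_1\langle\Sem{\phi_1}\cdot h_n,\dots,
    \Sem{\phi_k}\cdot h_n\rangle ,
\]
so uniqueness in~\eqref{eq:free} gives $\Lambda(\FB_n)\subseteq\FB_{n+1}$.
By separation, every $\FB_n$ is jointly injective. As $h_n$ is surjective,
the maps $\Sem{\phi}$ with $\phi\in F_n$ are jointly injective on $M_n1$.

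\subsection{Details for Example~\ref{ex:parikh}}\label{app:example}

The map $\Sem{\Diamond_\rho}$ preserves finite joins. For this map, both
sides of~\eqref{eq:law} send $U\in M_1M_0\Omega$ to~$\top$ iff $U$ contains
some $(\rho,T)$ with $\top\in T$. So it is an $M_1$-algebra. Depth-$0$
separation holds because $\Sem{\top}\colon\Pfin1\to\Omega$ is bijective.

Depth-$1$ separation is checked as for ordinary traces in~\cite{DMS19}. Let
$a\colon M_1A\to A'$ be canonical. By its universal property, it is
isomorphic to the quotient in Appendix~\ref{app:lemma}, so $a$ is
surjective. For $S\in M_1A$, put $S_\rho=\{x\mid(\rho,x)\in S\}$.
Applying~\eqref{eq:law} to $\{(\rho,S_\rho)\mid\rho\in\Act\}$,
and~\eqref{eq:free} to~$S$, we get
\[
  a(S)=a\bigl(\{(\rho,{\textstyle\bigvee}S_\rho)\mid\rho\in\Act\}\bigr),
  \qquad
  \Sem{\Diamond_\rho}[f](a(S))=f({\textstyle\bigvee}S_\rho)
\]
for every homomorphism $f\colon A\to\Omega$. If $\FA$ is jointly injective,
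the values of the maps in $\Lambda(\FA)$ at $a(S)$ thus determine every
$\bigvee S_\rho$, and hence~$a(S)$.

Finally, write $1=\{\star\}$ and let
$f=\Sem{\Diamond_\tau}\cdot M_1\hat\top\colon M_11\to\Omega$. The map
$\mu^{11}_1$ identifies $\{(\sigma,\{(\tau,\star)\})\}$ and
$\{(\tau,\{(\sigma,\star)\})\}$, while $\Sem{\Diamond_\sigma}\cdot M_1f$
sends them to $\top$ and~$\bot$, respectively. The latter map therefore
does not factor through $\mu^{11}_1$, so $\mu^{11}_1$ is not canonical.

\end{document}
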